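\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bX}{\mathbf X}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence of zigzag fronts in the bidomain Allen--Cahn equation}
\author{Claude}
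\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bidomain Allen--Cahn equation with a non-convex Frank diagram has zigzag fronts, which were previously known only from simulations. For balanced and nearly balanced kinetics on a wide strip, we find a stable set of fronts with a single peak, whose angles and velocity are given asymptotically by the convex hull of the Frank diagram. For every value of the threshold, we also construct non-planar, rigidly rotating fronts in every direction in which the diagram has negative curvature. The shape is identified through an exact splitting of the energy, which turns the corners of a front into Ginzburg--Landau vortices.
\end{abstract}

\section{Introduction}

The bidomain model is the standard description of electrical activity in cardiac tissue \cite{CPS}. It treats the intracellular and extracellular spaces as two superimposed conductors, with potentials $u_i,u_e$ and symmetric, positive definite conductivity matrices $A_i,A_e$. With bistable kinetics, the transmembrane potential $u=u_i-u_e$ satisfies
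\[
u_t=\nabla\cdot(A_i\nabla u_i)+f(u),\qquad \nabla\cdot(A_i\nabla u_i+A_e\nabla u_e)=0,
\]
where $\bx=(x,y)\in\R^2$ and $f(u)=u(1-u)(u-\alpha)$, $0<\alpha<1$. Solving the elliptic equation gives the \emph{bidomain Allen--Cahn equation}
\begin{equation}\label{eq:AC}
u_t=-\Lambda u+f(u).
\end{equation}
Here $\Lambda$ is the Fourier multiplier with symbol
\[
Q(\bk)=\frac{Q_i(\bk)Q_e(\bk)}{Q_i(\bk)+Q_e(\bk)},\qquad Q_{i,e}(\bk)=A_{i,e}\bk\cdot\bk,\qquad \bk=(k,l).
\]
It is nonlocal unless $A_i$ and $A_e$ are proportional. Let $K=\sqrt Q$. The set $\F=\{K\le1\}$ is the \emph{Frank diagram}, and each $\bk\in\partial\F$ gives a planar front
\begin{equation}\label{eq:planar}
u=\phi(\bk\cdot\bx-c_*t),\qquad \phi(z)=\frac1{1+e^{z/\sqrt2}},\qquad c_*=\sqrt2\,\big(\tfrac12-\alpha\big).
\end{equation}

The Frank diagram need not be convex. Mori and Matano \cite{MM} proved that planar fronts are spectrally unstable where $\partial\F$ has negative curvature; see \cite{MMN} for the nonlinear theory of planar fronts on strips. In simulations, the unstable fronts turn into zigzags. Matano, Mori, Nara and Sakakibara \cite{MMNS} studied these numerically on strips that are periodic in $y$, and made the following observations.
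\begin{itemize}
\item[(a)] There are zigzag fronts with one peak per period. Their two angles are those of the contact points of $\F$ with its convex hull, and these angles determine the velocity.
\item[(b)] Non-planar \emph{rotating} fronts, which travel both along and across the strip, bifurcate from the planar front.
\item[(c)] A zigzag front can coexist with a stable planar front.
\end{itemize}
To our knowledge, none of these has been proved. There are two main difficulties:
\begin{itemize}
\item[(i)] equation \eqref{eq:AC} has no comparison principle, and a zigzag with finite angles is far from every planar front;
\item[(ii)] convexification of $\F$ does not determine the shape, since all zigzags with the correct angles, however finely wrinkled, have the same energy to leading order.
\end{itemize}
We resolve (ii) by going to the next order. After a constant is subtracted, the energy is a sum of two squares, and one of them is a Coulomb energy. Each corner of the front carries a quantized charge, which costs an amount of order $\log d$ on a strip of width $d$. This selects the single peak, and the argument needs no comparison principle.

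We prove (b) for all $\alpha\in(0,1)$. We prove (a) and (c) for all conductivities with non-convex $\F$, for all large $d$, and for $\alpha$ in a neighborhood of $\frac12$ that depends on $d$. For $\alpha=\frac12$ the zigzags are exact stationary solutions. For $\alpha\ne\frac12$ we obtain an open set of solutions that keep the predicted shape and mean velocity for all time. We show that one of them moves \emph{rigidly} only under an additional isolation hypothesis. We do not treat the limit $d\to\infty$ at fixed $\alpha\neq\frac12$.

Several earlier works are related to ours. The leading order of the bidomain energy was studied by Ambrosio, Colli Franzone and Savar\'e \cite{ACS}, and the formal sharp interface limit in the non-convex case by Bellettini, Paolini and Pasquarelli \cite{BPP}. The link between faceting and convexification goes back to Herring \cite{Her}. For local equations, fronts with corners have been constructed by comparison arguments \cite{NT} and, for small angles, by spatial dynamics \cite{HS}. The logarithmic cost of a corner is analogous to that of a transition in the model of Alberti, Bouchitt\'e and Seppecher \cite{ABS}. Goldman and Merlet \cite{GM} use a mixed derivative to detect corners for a different class of functionals. Our main external tool is the theorem of Jerrard and Soner \cite{JS} on Jacobians.

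\paragraph{Outline.} Section \ref{s:main} contains the hypotheses, the results and a sketch of the proofs. In Section \ref{s:energy} we split the energy and construct an approximate zigzag. Section \ref{s:shape} determines the shape of all fronts of low energy. Theorems \ref{t:stat} and \ref{t:move} are proved in Section \ref{s:proof}, and Theorem \ref{t:rot} in Section \ref{s:rot}.

\section{Existence of zigzag fronts --- main results}\label{s:main}

\subsection{Notation and hypotheses}

We rotate coordinates so that the mean normal of the front is $e_1$. We work on the strip $\Omega_d=\R\times(\R/d\Z)$, in the affine space
\[
\X_d=\phi(x)+H^1(\Omega_d),
\]
with the convention $\Lambda\phi=-Q(e_1)\phi''$. Unless indicated otherwise, integrals are over $\Omega_d$ and $\|\cdot\|$ is the norm of $L^2(\Omega_d)$. Constants $C$ depend only on $A_i,A_e$. Set
\[
s(u)=\frac{u(1-u)}{\sqrt2},\qquad \sigma=\int_0^1s(u)\,du,\qquad
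E(u)=\frac12\|\Lambda^{1/2}u\|^2+\frac12\|s(u)\|^2 .
\]
The norm $\|\Lambda^{1/2}u\|$ is defined by applying the multiplier $K(\bk)/|\bk|$ to $\nabla u$, and is comparable to $\|\nabla u\|$. We have $\phi'=-s(\phi)$, and \eqref{eq:AC} reads
\begin{equation}\label{eq:flow}
u_t=-E'(u)+c_*s(u).
\end{equation}
Let $E_d=\inf_{\X_d}E$, and let $\M_d$ be the set of minimizers. A \emph{rotating front} is a solution of the form $u(\bx-\bv t)$ with $u\in\X_d$ and $\bv\in\R^2$. We allow $v_2=0$.

\begin{Hypothesis}{(H1)}
The point $e_1/K(e_1)\in\partial\F$ lies in the interior of the convex hull of $\F$.
\end{Hypothesis}
Under (H1), the ray through $e_1$ leaves the convex hull through the interior of a segment with endpoints $\bk_\pm\in\partial\F$. Define $\bw=(w_1,w_2)$ by $\bw\cdot\bk_\pm=1$. Then
\begin{equation}\label{eq:support}
K(\bk)\ge|\bw\cdot\bk|\quad\text{for all }\bk,\qquad 0<w_1<K(e_1).
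\end{equation}
The point where the two planar fronts \eqref{eq:planar} with $\bk=\bk_\pm$ cross moves with velocity $c_*\bw$.

Let $Z\subset\Omega_1$ be the region to the left of a polygonal line that winds once around $\Omega_1$ and has exactly two edges, with outer normals in the directions $\bk_+$ and $\bk_-$. It is unique up to translation. We call $u\in\X_d$ a \emph{$\delta$-zigzag at position $\bX$} if
\[
\int_{\Omega_1}|u(\bX+d\bx)-\one_Z(\bx)|^2\,d\bx\le\delta^2 .
\]

\begin{Hypothesis}{(H2)}
The curve $\partial\F$ has negative curvature at $e_1/K(e_1)$, that is, $\partial_l^2K(e_1)<0$.
\end{Hypothesis}
Hypothesis (H2) implies (H1). As an example, take $Q_{i,e}=k^2+l^2\pm2akl$ with $\frac12<a<1$. Then
\[
Q=2a(1-a)k^2+\frac{\big(l^2-(2a-1)k^2\big)^2}{2(k^2+l^2)} .
\]
Both hypotheses hold, the edges of $Z$ have slopes $dx/dy=\pm\sqrt{2a-1}$, and $\bw=\sqrt{2a(1-a)}\,e_1$.

\subsection{Main results}

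\begin{thm}[Stationary zigzags]\label{t:stat}
Assume (H1). For each $\delta>0$ there is $d_0$ such that, for all $d\ge d_0$, the set $\M_d$ is non-empty and compact modulo translations, and
\begin{equation}\label{eq:Ed}
C^{-1}\log d\le E_d-\sigma w_1d\le C\log d .
\end{equation}
Every $u\in\M_d$ is a smooth stationary solution of \eqref{eq:AC} with $\alpha=\frac12$, has the limits $1$ and $0$ at $x=-\infty$ and $x=+\infty$, and is a $\delta$-zigzag.
\end{thm}
The planar front has the larger energy $\sigma K(e_1)d$.

\begin{thm}[Propagating zigzags]\label{t:move}
Assume (H1). For each $\delta>0$ there is $d_0$ with the following property. For all $d\ge d_0$ and $\varrho>0$ there are $\alpha_0>0$ and an open set $\U\supset\M_d$, lying within $H^1$-distance $\varrho$ of $\M_d$, such that for $|\alpha-\frac12|<\alpha_0$:
\begin{itemize}
\item[(i)] every solution of \eqref{eq:AC} with $u(0)\in\U$ exists and stays in $\U$ for all $t\ge0$;
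\item[(ii)] each such $u(t)$ is a $\delta$-zigzag at a continuously varying position $\bX(t)\in\R^2$, and
\begin{equation}\label{eq:speed}
\limsup_{t\to\infty}\Big|\frac{\bX(t)}t-c_*\bw\Big|\le C|c_*|\sqrt{\frac{\log d}d};
\end{equation}
\item[(iii)] if some minimizer is isolated in $\M_d$ modulo translations, then $\U$ contains a rotating front.
\end{itemize}
\end{thm}

The next result holds for all thresholds and needs no non-degeneracy assumption.

\begin{thm}[Rotating fronts]\label{t:rot}
Assume (H2) and let $\alpha\in(0,1)$. There are $d_*\in(0,\infty)$, widths $d_n\to d_*$, and smooth non-planar rotating fronts $u_n\in\X_{d_n}$ that converge uniformly to the planar front $\phi(x/K(e_1))$.
\end{thm}

\begin{cor}[Coexistence]\label{c:coex}
Let $\F$ be non-convex and let $\bk_\pm$ be a pair of contact points as above. Suppose that the mean normal lies strictly between $\bk_-$ and $\bk_+$, and is sufficiently close in direction to one of them. Then, for all large $d$ and all $\alpha$ sufficiently close to $\frac12$, the zigzags of Theorem \ref{t:move} coexist on $\Omega_d$ with a spectrally stable planar front.
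\end{cor}

\subsection{Sketch of the proof}

\paragraph{Step 1: Splitting the energy.} The difference $Q-(\bw\cdot\bk)^2$ is a perfect square divided by $Q_i+Q_e$. Hence the excess energy controls the $\dot H^{-1}$ norm of $\Box u$, where $\Box$ is the product of the derivatives along the two edges of $Z$. Gluing two planar fronts produces two opposite charges, and an excess of $\beta\log d+O(1)$ with an explicit $\beta$.

\paragraph{Step 2: Counting corners.} We write $u=p-q$, where $p$ is controlled along one edge direction and $q$ along the other. Away from the interface $u$ is close to an integer, so $e^{2\pi ip}\approx e^{2\pi iq}$ is controlled in both directions. After mollification this is a Ginzburg--Landau field whose vortices are the corners. Its energy allows at most three corners, and their number is even.

\paragraph{Step 3: Propagation.} Fredholm theory and Sard's theorem give an energy level just above $E_d$ on which $E'$ is bounded away from zero. Solutions cannot cross it upwards if $c_*$ is small. In the frame moving with velocity $c_*\bw$, the forcing is controlled by the excess energy, which gives \eqref{eq:speed}.

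\paragraph{Step 4: Bifurcation.} For Theorem \ref{t:rot} we reduce to finite dimensions at the upper end of the range of unstable wave numbers. A topological argument replaces simplicity, transversality and non-resonance.

\section{Splitting of the energy and the approximate zigzag}\label{s:energy}

\subsection{Set-up of the problem}\label{s:setup}

We assume (H1) until the end of Section \ref{s:proof}. Let $T$ be the linear map with $Te_1=\bw$ and $Te_2=e_2$. The substitution $\bx=T\bx'$ preserves $\Omega_d$, $\X_d$ and the form of \eqref{eq:AC}. It replaces $\bk$ by $(\bw\cdot\bk,l)$ and divides $E$ by $w_1$. We may therefore assume that
\[
\bw=e_1,\qquad \bk_\pm=(1,-m_\pm),\qquad m_-<0<m_+ .
\]
Then $Z=\{x<h(y)\}$, where $h$ is continuous and $1$-periodic, with slope $m_+$ on $(0,y_*)$ and slope $m_-$ on $(y_*,1)$. We take $h$ to have mean zero. Put
\[
M=m_+-m_-,\qquad \tau_\pm=(m_\pm,1),\qquad D_\pm=\tau_\pm\cdot\nabla,\qquad \Box=D_+D_-,\qquad A=A_i+A_e .
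\]
By \eqref{eq:support}, the quartic form $Q_iQ_e-k^2(Q_i+Q_e)$ is non-negative. It vanishes at $\bk_\pm$, so both zeros are double, and it is positive at $e_2$. Hence there is $\kappa>0$ with
\begin{equation}\label{eq:factor}
Q(\bk)=k^2+\kappa\,\frac{(\tau_+\cdot\bk)^2(\tau_-\cdot\bk)^2}{A\bk\cdot\bk}.
\end{equation}
If $\mu$ is the divergence of an $L^2$ field, we define its Coulomb norm by
\begin{equation}\label{eq:star}
\|\mu\|_*^2=\min\Big\{\int A^{-1}J\cdot J:\ J\in L^2(\Omega_d;\R^2),\ \nabla\cdot J=\mu\Big\}.
\end{equation}
In Fourier variables, this is the integral of $|\hat\mu|^2/(A\bk\cdot\bk)$. It is finite for $\Box u=\nabla\cdot(\tau_+D_-u)$, $u\in\X_d$.

\begin{lem}\label{l:split}
Let $B(u)=u_x+s(u)$. For all $u\in\X_d$,
\[
E(u)=\sigma d+\E(u),\qquad \E(u):=\frac12\|B(u)\|^2+\frac\kappa2\|\Box u\|_*^2 .
\]
\end{lem}
\begin{proof}
By \eqref{eq:factor} and Plancherel's theorem, $\|\Lambda^{1/2}u\|^2=\|u_x\|^2+\kappa\|\Box u\|_*^2$. For almost every $y$ we have $\int_\R s(u)u_x\,dx=-\sigma$, and so
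\begin{equation}\label{eq:line}
\int_\R\big(u_x^2+s(u)^2\big)dx=2\sigma+\int_\R B(u)^2dx .
\end{equation}
Integration in $y$ gives the result.
\end{proof}

\subsection{The Ansatz}

Let $\gamma=1/(2\pi\sqrt{\det A})$ and $\beta=\kappa\gamma M^2$.

\begin{prop}\label{p:upper}
For $d\ge2$ we have $E_d\le\sigma d+\beta\log d+C$.
\end{prop}
\begin{proof}
Let $h_d(y)=d\,h(y/d)$ and $u=\phi(x-h_d(y))\in\X_d$. Then $B(u)=0$. The function $D_-u$ equals $M|\phi'(x-h_d(y))|$ for $0<y<y_*d$, where it is annihilated by $D_+$, and it vanishes elsewhere. Therefore
\[
\mu:=\Box u=M|\phi'(x-h_d(y))|\,\big(\delta_0(y)-\delta_{y_*d}(y)\big).
\]
This is $M$ times the difference of two exponentially localized probability measures.

The Green's function $\mathcal G$ of $-\nabla\cdot A\nabla$ on $\Omega_1$ is obtained from $-\frac1{2\pi}\log|\sinh\pi(x+iy)|$ by a linear change of variables. With $|\bx|$ denoting the distance to $0$ in $\Omega_1$, it satisfies
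\[
\big|\mathcal G(\bx)-\gamma\log^+(1/|\bx|)\big|\le C(1+|x|).
\]
Since $\mu$ has total mass zero,
\[
\|\mu\|_*^2=\iint\mathcal G\big((\bx-\bx')/d\big)\,d\mu(\bx)\,d\mu(\bx').
\]
Each of the two self-interactions is $\gamma M^2\log d+O(1)$. The cross terms are $O(1)$, because the lines $y=0$ and $y=y_*d$ are at a distance proportional to $d$. Lemma \ref{l:split} completes the proof.
\end{proof}

\section{The shape of fronts with low energy}\label{s:shape}

As in the Modica--Mortola theory \cite{Mod}, we use the function
\[
S(u)=\sigma^{-1}\int_0^us_+(v)\,dv .
\]
It equals $3u^2-2u^3$ on $[0,1]$, $0$ for $u\le0$, and $1$ for $u\ge1$. For $u\in\X_d$, we define $\tilde u(\bx)=u(d\bx)$ and $\tilde S=S(\tilde u)$ on $\Omega_1$, and $\bar S(x)=\int_0^1\tilde S\,dy$. The aim of this section is the following result.

\begin{prop}\label{p:shape}
Let $d_n\to\infty$ and let $u_n\in\X_{d_n}$ satisfy $E(u_n)\le E_{d_n}+1$. After translating the $u_n$ and passing to a subsequence,
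\[
\|\tilde S_n-\one_Z\|_{L^1(\Omega_1)}+\|\tilde u_n-\one_Z\|_{L^2(\Omega_1)}\to0,\qquad
\liminf_{n\to\infty}\frac{\E(u_n)}{\log d_n}\ge\frac35\beta .
\]
\end{prop}

Throughout the section, $d$ is large and $E(u)\le E_d+1$. By Proposition \ref{p:upper},
\begin{equation}\label{eq:low}
\E(u)\le\beta\log d+C,\qquad E(u)\le Cd .
\end{equation}

\subsection{Localization of the interface}

\begin{lem}\label{l:tight}
After a translation in $x$, the following bounds hold on $\Omega_1$:
\begin{gather}
\|\nabla\tilde S\|_{L^1}\le C,\qquad \|\tilde u-\tilde S\|_{L^2}^2+\|\tilde S(1-\tilde S)\|_{L^1}\le\frac Cd,\qquad \|(\partial_x\tilde S)_+\|_{L^1}\le\frac{C\log d}d,\label{eq:t1}\\
\|\tilde S-\one_{x<0}\|_{L^1}\le C.\label{eq:t2}
\end{gather}
\end{lem}
\begin{proof}
We have the pointwise inequalities
\[
|\nabla S(u)|\le C|s(u)||\nabla u|,\qquad |u-S(u)|^2+S(u)(1-S(u))\le Cs(u)^2,
\]
and $\sigma\,\partial_xS(u)=s_+(u)\big(B(u)-s(u)\big)\le B(u)^2/4$. Together with \eqref{eq:low}, they give \eqref{eq:t1}.

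The function $\bar S$ is continuous, with limits $1$ and $0$. Translate so that $\bar S(0)=\frac12$. The last bound in \eqref{eq:t1} gives $\bar S\le\frac34$ for $x>0$ and $\bar S\ge\frac14$ for $x<0$. Hence the left side of \eqref{eq:t2} is at most $4\int_\R\bar S(1-\bar S)\,dx$. This is bounded, because
\[
\bar S(1-\bar S)=\int_0^1\tilde S(1-\tilde S)\,dy+\int_0^1(\tilde S-\bar S)^2dy\le\int_0^1\big(\tilde S(1-\tilde S)+|\partial_y\tilde S|\big)dy .\qedhere
\]
\end{proof}

The next lemma expresses that the interface has width of order one. We fix the intermediate length
\[
\ell=d^{2/5},
\]
and write $\rho_\ell(\bx)=\ell^{-2}\rho(\bx/\ell)$.

\begin{lem}\label{l:thin}
For every non-negative $\rho\in C_c^\infty(\R^2)$ there is $C_\rho$ such that
\[
\|\rho_\ell*s(u)^2\|_{L^\infty}\le\frac{C_\rho}\ell,\qquad \big\|\rho_\ell*|s(u)|\big\|^2\le\frac{C_\rho d}\ell .
\]
\end{lem}
\begin{proof}
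Constants in this proof may depend on $\rho$. By \eqref{eq:line}, the integral of $s(u)^2$ over a band $|y-y_0|\le C\ell$ is at most $C(\ell+\log d)\le C\ell$. This gives the first bound.

For the second, let $\Theta(u)=\int_0^u\operatorname{sgn}s(v)\,dv$. Then $|\Theta(u)-S(u)|\le C|s(u)|$. Multiplying $s(u)=B(u)-u_x$ by $\operatorname{sgn}s(u)$ gives
\[
0\le|s(u)|\le|B(u)|-\partial_x\big(\Theta(u)-S(u)\big)-\partial_xS(u).
\]
We convolve with $\rho_\ell$ and estimate the three terms on the right. The squared norm of the first is at most $C\log d$, and that of the second is at most $C\ell^{-2}d$. The third is bounded by $C/\ell$ in $L^\infty$, since $0\le S\le1$, and by $Cd$ in $L^1$. Its squared norm is thus at most $Cd/\ell$.
\end{proof}

\subsection{Construction of a Ginzburg--Landau field}

Write $(a_1,a_2)^\perp=(-a_2,a_1)$. Let $J$ be the minimizer in \eqref{eq:star} for $\mu=\Box u$, and define $G$ by $J=MG^\perp$. Then
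\begin{equation}\label{eq:G}
\operatorname{curl}G=-\frac{\Box u}M,\qquad \int AG\cdot G=\frac{\det A}{M^2}\|\Box u\|_*^2\le C\log d .
\end{equation}
We regard all functions as periodic functions on $\R^2$. The field $J-\tau_+D_-u$ is divergence free, so it equals $M(\nabla p)^\perp$ for some real $p\in H^1_{\rm loc}(\R^2)$. Put $q=p-u$. The identity
\[
\tau_+D_-u-\tau_-D_+u=-M(\nabla u)^\perp
\]
shows that $J-\tau_-D_+u=M(\nabla q)^\perp$. Thus $(G-\nabla p)^\perp$ is parallel to $\tau_+$ and $(G-\nabla q)^\perp$ is parallel to $\tau_-$. In other words,
\begin{equation}\label{eq:pq}
D_+p=\tau_+\cdot G,\qquad D_-q=\tau_-\cdot G .
\end{equation}
Fix a non-negative $\rho\in C_c^\infty(\R^2)$ with integral one, and set
\[
U=e^{2\pi ip},\qquad V=e^{2\pi iq},\qquad \Psi=\rho_\ell*U .
\]
Since the zeros of $s$ are integers,
\begin{equation}\label{eq:UV}
|U-V|=|e^{2\pi iu}-1|\le C|s(u)| .
\end{equation}
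A shift by one period multiplies $U$, $V$ and $\Psi$ by the same constant phase. All densities integrated below are therefore periodic.

\begin{lem}\label{l:GL}
As $d\to\infty$,
\begin{gather}
\|\nabla\Psi-2\pi i\,\rho_\ell*(UG)\|\to0,\label{eq:g1}\\
\int(1-|\Psi|^2)\le Cd,\qquad \int(1-|\Psi|^2)^2\le C\ell^2\log d .\label{eq:g2}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathbf r=\nabla\Psi-2\pi i\,\rho_\ell*(UG)$. By \eqref{eq:pq}, $\tau_+\cdot\mathbf r=0$ and
\[
\tau_-\cdot\mathbf r=(D_-\rho_\ell)*(U-V)-2\pi i\,\rho_\ell*\big((U-V)\,\tau_-\cdot G\big).
\]
Apply \eqref{eq:UV} and Lemma \ref{l:thin}, with a bump function that dominates $|D_-\rho|$. The squared norm of the first term is then at most $Cd/\ell^3=Cd^{-1/5}$. By the Cauchy--Schwarz inequality, the square of the second term is bounded pointwise by $C(\rho_\ell*s(u)^2)(\rho_\ell*|G|^2)$. Its integral is at most $C\ell^{-1}\log d$. This proves \eqref{eq:g1}.

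Next, since $|U|=1$,
\[
1-|\Psi(\bx)|^2=\frac12\iint\rho_\ell(\bx-\bx_1)\rho_\ell(\bx-\bx_2)\,|U(\bx_1)-U(\bx_2)|^2\,d\bx_1d\bx_2 .
\]
Write $\bx_j=a_j\tau_++b_j\tau_-$ and let $\bx_3=a_2\tau_++b_1\tau_-$. By \eqref{eq:UV},
\[
|U(\bx_1)-U(\bx_2)|\le|U(\bx_1)-U(\bx_3)|+|V(\bx_3)-V(\bx_2)|+C|s(u(\bx_3))|+C|s(u(\bx_2))| .
\]
By \eqref{eq:pq}, the square of each of the first two terms is at most $C\ell$ times the integral of $|G|^2$ along the corresponding segment. Integrating in $a_1,b_1,a_2,b_2$, we obtain
\[
0\le1-|\Psi|^2\le C(I_1+I_2),\qquad I_1(\bx)=\int_{|\bx'-\bx|<C\ell}|G|^2,\quad I_2(\bx)=\ell^{-2}\int_{|\bx'-\bx|<C\ell}s(u)^2 .
\]
Here $\int I_1\le C\ell^2\log d\le Cd$ and $\int I_2\le Cd$, which gives the first bound in \eqref{eq:g2}. Since $1-|\Psi|^2\le1$, we also have $(1-|\Psi|^2)^2\le C(I_1+I_2^2)$. Lemma \ref{l:thin} gives $I_2\le C/\ell$, so $\int I_2^2\le Cd/\ell\le C\ell^2$. The second bound follows.
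\end{proof}

\subsection{Counting the corners}

We use the following result of Jerrard and Soner \cite{JS}; see also \cite{ABO}.

\begin{prop}[\cite{JS}]\label{p:JS}
Let $\mathcal O\subset\R^2$ be a bounded Lipschitz domain, let $\epsilon_n\to0$, and let $\psi_n\in H^1(\mathcal O;\C)$ satisfy
\[
\mathcal I_n:=\int_{\mathcal O}\frac12|\nabla\psi_n|^2+\frac{(1-|\psi_n|^2)^2}{4\epsilon_n^2}\le C|\log\epsilon_n| .
\]
Then, along a subsequence, $\det\nabla\psi_n$ converges in the sense of distributions to a finite sum $\pi\sum_jn_j\delta_{\mathbf a_j}$ with $n_j\in\Z$, and $\pi\sum_j|n_j|\le\liminf\mathcal I_n/|\log\epsilon_n|$.
\end{prop}

Let $u_n$ be as in Proposition \ref{p:shape}, translated as in Lemma \ref{l:tight}. By that lemma and compactness in $BV$, a subsequence of $\tilde S_n$, and of $\tilde u_n$, converges in $L^1_{\rm loc}(\Omega_1)$ to a function $\chi$. The limit takes only the values $0$ and $1$, and satisfies $\partial_x\chi\le0$ and $\chi-\one_{x<0}\in L^1$. Hence
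\begin{equation}\label{eq:chi}
\chi=\one_{x<H(y)},\qquad H\in L^1(\R/\Z).
\end{equation}
We may also assume that $\E(u_n)/\log d_n$ converges to some $\beta'\le\beta$.

\begin{lem}\label{l:count}
On $\Omega_1$ we have $\Box\chi=M\sum_jn_j\delta_{\mathbf a_j}$, a finite sum with $n_j\in\Z$, and
\[
N:=\sum_j|n_j|\le\frac{10}3\,\frac{\beta'}\beta .
\]
In particular, $N\le3$.
\end{lem}
\begin{proof}
We drop the index $n$ and put $\tilde\Psi(\bx)=\Psi(d\bx)$. We first identify the limit of the Jacobians. Let $\mathbf j=\Im(\bar\Psi\nabla\Psi)$, so that $\operatorname{curl}\mathbf j=2\det\nabla\Psi$. Expanding the square gives
\[
\int_{\R^2}\rho_\ell(\bx-\bx')\,|1-\bar\Psi(\bx)U(\bx')|^2d\bx'=1-|\Psi(\bx)|^2 .
\]
With $\mathbf r$ as in the proof of Lemma \ref{l:GL}, it follows that
\[
|\mathbf j-2\pi\rho_\ell*G|\le2\pi(1-|\Psi|^2)^{1/2}(\rho_\ell*|G|^2)^{1/2}+|\mathbf r| .
\]
By Lemma \ref{l:GL}, the integral of the right side over $\{|x|<Rd\}\subset\Omega_d$ is $o(d)$ for each fixed $R$. So the rescaled field $d\,(\mathbf j-2\pi\rho_\ell*G)(d\bx)$ tends to zero in $L^1_{\rm loc}$. Taking the curl and using \eqref{eq:G}, we find
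\begin{equation}\label{eq:jac}
\det\nabla\tilde\Psi\to-\frac\pi M\,\Box\chi\qquad\text{in }\mathcal D'(\R^2).
\end{equation}

Now let $\epsilon=\ell\log d/d$, so that $|\log\epsilon|=(\frac35+o(1))\log d$. Consider a rectangle $(-R,R)\times(y_0,y_0+1)$, and apply Proposition \ref{p:JS} to $\tilde\Psi$ on this rectangle, in the variables $A^{-1/2}\bx$. By \eqref{eq:g2}, the potential term in $\mathcal I$ is $O(1/\log d)$. For the gradient term we use \eqref{eq:g1}, Jensen's inequality and \eqref{eq:G}:
\[
\frac1{2\sqrt{\det A}}\int A\nabla\Psi\cdot\nabla\bar\Psi\le\frac{2\pi^2}{\sqrt{\det A}}\int AG\cdot G+o(\log d)\le\frac{2\pi}\beta\,\E(u)+o(\log d).
\]
By \eqref{eq:jac}, the restriction of $\Box\chi/M$ to the rectangle is an integer combination of Dirac masses, with total variation at most $\frac53\cdot2\beta'/\beta$. This holds for all $R$ and $y_0$, so there are finitely many atoms in $\Omega_1$. It remains to choose a rectangle that contains them all.
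\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{p:shape}}

Let $\zeta$ be a cut-off function equal to $1$ near $0$, and let $\eta(y)$ be smooth and periodic. We test $\Box\chi$ with $\zeta(x/R)\eta(y)$. The function $\one_{x<0}$ contributes zero, and $\chi-\one_{x<0}$ is integrable. Letting $R\to\infty$ and using \eqref{eq:chi}, we obtain
\[
H''=M\sum_jn_j\delta_{y_j},
\]
where $y_j$ is the second coordinate of $\mathbf a_j$. So $H$ is continuous and piecewise affine. On a band where $H$ has slope $m$,
\[
\Box\chi=(m_+-m)(m_--m)\,\partial_x^2\chi .
\]
This has finite support only if $m\in\{m_+,m_-\}$. Thus each corner of $H$ contributes $M$ to the total variation of $H''$, and there are at most $N\le3$ corners. Since $H$ is periodic and $m_\pm\ne0$, their number is even and positive. Hence there are exactly two, and $H$ is a translate of $h$. Moreover $N\ge2$, so Lemma \ref{l:count} gives $\beta'\ge\frac35\beta$.

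It remains to control the tails. Take $R>1+\max|H|$. Then $\bar S_n\to0$ in $L^1(R-1,R)$, and the last bound in \eqref{eq:t1} gives $\sup_{x\ge R}\bar S_n\to0$. We write $\tilde S_n=\tilde S_n(1-\tilde S_n)+\tilde S_n^2$ and use $\sup_y\tilde S_n\le\bar S_n+\int_0^1|\partial_y\tilde S_n|\,dy$. By Lemma \ref{l:tight},
\[
\int_R^\infty\bar S_n\,dx\le\frac C{d_n}+\sup_{x\ge R}\bar S_n\int_R^\infty\Big(\bar S_n+\int_0^1|\partial_y\tilde S_n|\,dy\Big)dx\to0 .
\]
The same argument applies to $1-\tilde S_n$ on $x<-R$. So $\tilde S_n-\chi\to0$ in $L^1(\Omega_1)$, and hence in $L^2(\Omega_1)$. By \eqref{eq:t1}, $\tilde u_n-\chi\to0$ in $L^2(\Omega_1)$. A further translation turns $\chi$ into $\one_Z$. \qed

\section{Proof of Theorems \ref{t:stat} and \ref{t:move}}\label{s:proof}

\subsection{Compactness of minimizing sequences}

\begin{prop}\label{p:min}
Let $d$ be large and fixed. Every minimizing sequence for $E$ in $\X_d$ has a subsequence that, after translations, converges in $H^1$ to a minimizer.
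\end{prop}
\begin{proof}
By Lemma \ref{l:tight}, the translated sequence $u_n$ is bounded in $\phi+H^1$. A weak limit $u$ belongs to $\X_d$, and is a minimizer by lower semicontinuity. Both terms of $E$ must then converge. So $v_n=u_n-u$ satisfies $\nabla v_n\to0$ in $L^2$, and $s(u_n)\to s(u)$ in $L^2$.

The $y$-average of $v_n$ is bounded in $L^2(\R)$ and its derivative tends to zero in $L^2(\R)$, so it tends to zero in $L^4$. The remainder of $v_n$ tends to zero in $H^1$ by Poincar\'e's inequality. Thus $v_n\to0$ in $L^4$, and
\[
s'(u)v_n=s(u_n)-s(u)+v_n^2/\sqrt2\to0\quad\text{in }L^2 .
\]
Finally, $\frac12=s'(u)^2+2\sqrt2\,s(u)$. Therefore
\[
\tfrac12\|v_n\|^2\le\|s'(u)v_n\|^2+2\sqrt2\,\|s(u)\|\,\|v_n\|_{L^4}^2\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stat}]
Proposition \ref{p:min} gives existence and compactness. For a minimizer $u=\phi+v$, the Euler--Lagrange equation is $\Lambda v=Q(e_1)\phi''+f(\phi+v)$ with $\alpha=\frac12$. Since $Q$ is comparable to $|\bk|^2$, a bootstrap argument gives $v\in H^m$ for all $m$. This proves smoothness and the limits. The upper bound in \eqref{eq:Ed} is Proposition \ref{p:upper}. If the lower bound or the $\delta$-zigzag property failed along a sequence $d_n\to\infty$, we would contradict Proposition \ref{p:shape}.
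\end{proof}

\subsection{A trapping region}

\begin{lem}\label{l:level}
Let $d$ be large. For each $\varrho>0$ there are $E_*\in(E_d,E_d+1)$ and $b>0$ such that $\{E\le E_*\}$ lies within distance $\varrho$ of $\M_d$, and
\[
E(u)=E_*\quad\Longrightarrow\quad\|E'(u)\|_{H^{-1}}\ge b .
\]
\end{lem}
\begin{proof}
The functional $E$ is a continuous polynomial on $\X_d$, and
\[
E''(u)=\Lambda+\tfrac12-3u(1-u):\ H^1\to H^{-1}.
\]
Multiplication by $u(1-u)\in L^2$ is compact between these spaces. So $E'$ is a Fredholm map of index zero, and is therefore proper on small closed balls \cite{Sma}. Near a minimizer, Lyapunov--Schmidt reduction identifies the critical values of $E$ with those of a smooth function of finitely many variables. These form a null set by Sard's theorem.

We cover $\M_d$, modulo translations, by the interiors of finitely many closed balls with these two properties. By Proposition \ref{p:min}, if $E_*-E_d$ is small, then $\{E\le E_*\}$ is covered by the translates of these balls and lies within distance $\varrho$ of $\M_d$. Choose such an $E_*$ that is not a critical value on any of the balls. Properness then gives $b>0$.
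\end{proof}

We set $\U=\{E<E_*\}$. The map $v\mapsto f(\phi+v)$ is smooth from $H^1$ to $L^2$, and Lipschitz on bounded sets. By semilinear parabolic theory \cite[Chapter 3]{Hen}, equation \eqref{eq:AC} is locally well posed in $\X_d$, and solutions continue as long as $u-\phi$ stays bounded in $H^1$. For $t>0$, the function $u-\phi$ is continuous with values in $H^2$ and continuously differentiable with values in $H^1$.

By \eqref{eq:flow}, the time derivative in the frame moving with velocity $c_*\bw$ is
\begin{equation}\label{eq:R}
\mathcal R:=u_t+c_*u_x=-E'(u)+c_*B(u).
\end{equation}
Translation invariance gives $\langle E'(u),u_x\rangle=0$. Hence
\begin{equation}\label{eq:dE}
\frac{d}{dt}E(u)=\langle E'(u),\mathcal R\rangle\le-\|E'(u)\|\big(\|E'(u)\|-|c_*|\,\|B(u)\|\big).
\end{equation}
Choose $\alpha_0$ so that $|c_*|\sqrt{2(E_*-\sigma d)}<b$ for $|\alpha-\frac12|<\alpha_0$. Then the right side of \eqref{eq:dE} is negative whenever $E(u)=E_*$, so $\U$ is forward invariant.

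Substituting $E'(u)=c_*B(u)-\mathcal R$ in \eqref{eq:dE}, we also get $\frac d{dt}E\le-\frac12\|\mathcal R\|^2+\frac12c_*^2\|B(u)\|^2$. For solutions in $\U$, this and \eqref{eq:low} give
\begin{equation}\label{eq:diss}
\int_0^t\|\mathcal R\|^2\,dt'\le2+Cc_*^2\,t\log d .
\end{equation}
Since $\|\nabla u\|$ is bounded, \eqref{eq:R} and \eqref{eq:diss} bound $\|u-\phi\|$ on finite time intervals. The solutions are therefore global, which proves Theorem \ref{t:move}(i).

\subsection{Position and velocity}

The first Fourier coefficient of $h$ is $\hat h=-M(1-e^{-2\pi iy_*})/(4\pi^2)\ne0$. For $u\in\U$, define $\bX=(X_1,X_2)\in\Omega_d$ by
\[
X_1=\frac1d\int\big(S(u)-\one_{x<0}\big),\qquad F=\frac1{d^2\hat h}\int\big(S(u)-\one_{x<0}\big)e^{-2\pi iy/d},\qquad e^{-2\pi iX_2/d}=\frac F{|F|}.
\]
Translating $u$ translates $\bX$ by the same vector and leaves $|F|$ unchanged. For the translated sequence in Proposition \ref{p:shape}, we have $F\to1$ and $\bX/d\to0$. Arguing by contradiction, we conclude that for large $d$ every $u\in\U$ has $|F|\ge\frac12$ and is a $\delta$-zigzag at position $\bX$.

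Along a solution, lift $\bX(t)$ continuously to $\R^2$. We have $\partial_tS(u)=S'(u)\mathcal R-c_*\partial_xS(u)$ and $\int_\R\partial_xS(u)\,dx=-1$. Therefore
\[
\dot X_1=c_*+\frac1d\int S'(u)\mathcal R,\qquad \dot F=\frac1{d^2\hat h}\int S'(u)\mathcal R\,e^{-2\pi iy/d}.
\]
Since $\|S'(u)\|\le C\sqrt d$ and $|\dot X_2|\le d|\dot F|/(2\pi|F|)$, it follows that $|\dot\bX-c_*e_1|\le Cd^{-1/2}\|\mathcal R\|$. By \eqref{eq:diss},
\[
|\bX(t)-\bX(0)-c_*te_1|\le C\sqrt{\frac td}+C|c_*|\,t\sqrt{\frac{\log d}d}.
\]
This proves Theorem \ref{t:move}(ii).

\subsection{Conclusion of the proof of Theorem \ref{t:move}}

Let $u_0\in\M_d$ be isolated modulo translations. It is non-planar and has different limits at $x=\pm\infty$, so $\partial_xu_0$ and $\partial_yu_0$ are linearly independent. Let $Y\subset H^1$ be their $L^2$-orthogonal complement. For $u\in u_0+Y$ near $u_0$, let $\Pi_u$ be the $L^2$-orthogonal projection onto $\operatorname{span}\{u_x,u_y\}$, and set
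\[
\mathcal H(u,c_*)=E'(u)-c_*(1-\Pi_u)s(u)\in H^{-1}.
\]
Suppose that $\mathcal H$ vanishes on $Y$. Then it is a combination of $\partial_xu_0$ and $\partial_yu_0$, and $u-\phi\in H^2$ by ellipticity. Since $\mathcal H$ is orthogonal to $u_x$ and $u_y$, and $u$ is close to $u_0$, we get $\mathcal H=0$. Writing $c_*\Pi_us(u)=-\bv\cdot\nabla u$, we see from \eqref{eq:flow} that $u(\bx-\bv t)$ is a rotating front.

Lyapunov--Schmidt reduction turns $\mathcal H|_Y=0$ into a finite-dimensional equation that depends continuously on $c_*$. If the dimension is zero, there is nothing left to solve. Otherwise, at $c_*=0$ the reduced map is the gradient of an analytic function, which has a strict local minimum at the origin by the isolation hypothesis. An analytic function is locally constant on its critical set, so the origin is an isolated critical point. The gradient has local degree one at such a minimum \cite{Ama}. It follows that for small $c_*$ there is a zero close to $u_0$, and hence in $\U$. After decreasing $\alpha_0$, this proves (iii). \qed

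\section{Proof of Theorem \ref{t:rot}}\label{s:rot}

\subsection{The spectrum of the planar front}

We make the change of variables of Section \ref{s:setup} with $\nabla K(e_1)$ in place of $\bw$. Then $K(e_1)=1$ and $\partial_lK(e_1)=0$, so
\[
Q(k,l)=k^2+l^2g(k,l).
\]
Here $g$ is a quadratic form divided by $Q_i+Q_e$, and $g(1,0)=\partial_l^2K(e_1)$. On the mode $e^{ily}$, the linearization at the planar front is
\[
L_l=L_0-l^2g(-i\partial_x,l),\qquad L_0=\partial_x^2+c_*\partial_x+f'(\phi),
\]
acting in $L^2(\R)$. The perturbation is bounded, has norm $O(l^2)$, and is analytic in $l>0$.

Let $\nu=\min(\alpha,1-\alpha)$. The coefficient $f'(\phi)$ is the sum of a function bounded above by $-\nu$ and a decaying function. So the spectrum of $L_l$ in $\Re\lambda\ge-\nu/2$ consists of finitely many eigenvalues of finite multiplicity. Near each $l>0$ these are given by convergent Puiseux series \cite{Kato}. We call $l$ \emph{unstable} if $L_l$ has an eigenvalue with positive real part.

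It is classical that $0$ is a simple eigenvalue of $L_0$ and that the rest of the spectrum lies strictly in the left half plane \cite[Section 5.4]{Hen}. Let $\psi$ be the adjoint eigenfunction with $\langle\phi',\psi\rangle=1$. Perturbation theory and dominated convergence show that the eigenvalue near zero is
\begin{equation}\label{eq:lam}
\lambda(l)=-l^2\langle g(-i\partial_x,l)\phi',\psi\rangle+O(l^4)=-g(1,0)\,l^2+o(l^2).
\end{equation}
This is the expansion of Mori and Matano \cite{MM}. Under (H2), all small $l>0$ are unstable. Large $l$ are not, because $Q\ge l^2/C$. Let $l_*\in(0,\infty)$ be the supremum of the unstable wave numbers.

\begin{lem}\label{l:spec}
Assume (H2).
\begin{itemize}
\item[(i)] There is $\omega_*\in\R$ such that, for $l<l_*$ close to $l_*$, the operator $L_l$ has an eigenvalue with positive real part that tends to $-i\omega_*$ as $l\to l_*$.
\item[(ii)] The set $I$ of those $l>0$ for which $L_l$ has an eigenvalue in $i\R$ has no accumulation point in $[l_*,\infty)$.
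\end{itemize}
\end{lem}
\begin{proof}
On each side of its base point, the real part of a Puiseux branch either vanishes identically or has a strict sign nearby. The unstable set is open, so $l_*$ is not unstable but is a limit of unstable points. This gives (i).

If (ii) fails, then $I$ contains a non-trivial interval that meets $[l_*,\infty)$. The set $I$ is bounded, and closed in $(0,\infty)$. Let $l_1\ge l_*$ be the right endpoint of the component of $I$ containing this interval. Some branch
\[
\lambda(\zeta)=i\sum_{n\ge0}a_n\zeta^n,\qquad \zeta^m=l_1-l,
\]
is purely imaginary for small $\zeta>0$. So the $a_n$ are real. For $l$ slightly larger than $l_1$, take a root $\zeta$ of $\zeta^m=l_1-l$. Then $\bar\zeta$ is also a root, so both $\lambda(\zeta)$ and $\lambda(\bar\zeta)=-\overline{\lambda(\zeta)}$ are eigenvalues of $L_l$. As $l$ is not unstable, they are imaginary. This contradicts the choice of $l_1$.
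\end{proof}

\subsection{Reduction to finite dimensions}

We look for solutions $\phi(x-ct)+v(x-ct,ly-\omega t)$, where $v(x,\theta)$ belongs to $H^2(\Omega_{2\pi})$ and $\langle v,\phi'\rangle=0$. Equation \eqref{eq:AC} becomes
\begin{equation}\label{eq:bif}
\mathcal L(l,\omega)v+(c-c_*)\phi'=-(c-c_*)v_x-\big(f(\phi+v)-f(\phi)-f'(\phi)v\big).
\end{equation}
The operator $\mathcal L(l,\omega):H^2\to L^2$ is continuous in $(l,\omega)$ and acts on the mode $e^{ij\theta}$ as $L_{jl}+ij\omega$. Negative modes are the complex conjugates of positive ones.

Let $\mathcal J$ be the finite set of $j\ge1$ for which $-ij\omega_*$ is an eigenvalue of $L_{jl_*}$, and let $n_j$ be its algebraic multiplicity. By Lemma \ref{l:spec}, $1\in\mathcal J$. For $l$ near $l_*$, the generalized eigenspaces continue as spectral subspaces of $L_{jl}$. In continuous bases they have coordinates $z_j\in\C^{n_j}$, and $L_{jl}$ acts on them as a matrix $N_j(l)$.

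On the complementary spectral subspace, the left side of \eqref{eq:bif} is invertible in $(v,c-c_*)$, uniformly for $(l,\omega)$ near $(l_*,\omega_*)$. For the mode $j=0$ this follows from the simplicity of the zero eigenvalue. For large $|j|$ it follows from ellipticity, and for the remaining modes from the construction. The contraction mapping principle now reduces \eqref{eq:bif} to
\begin{equation}\label{eq:red}
\Phi_j(z,l,\omega)=\big(N_j(l)+ij\omega\big)z_j+O(|z|^2)=0,\qquad j\in\mathcal J .
\end{equation}
The map $\Phi$ is continuous and commutes with the circle action $z_j\mapsto e^{ij\vartheta}z_j$.

Consider the rectangle $\mathcal D=\{|l-l_*|\le r_1,\ |\omega-\omega_*|\le r_2\}$ with $0<r_1\ll r_2\ll1$. The matrices $N_j(l)+ij\omega$ are invertible on $\partial\mathcal D$. On the sides $\omega=\omega_*\pm r_2$ this holds because $r_1\ll r_2$, and on the other two sides by Lemma \ref{l:spec}(ii).

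Let $\nu_j$ be the winding number of $\det(N_j(l)+ij\omega)$ along $\partial\mathcal D$. The determinant is a product of factors $\lambda(l)+ij\omega$, with continuously labeled eigenvalues $\lambda(l)$. Hence $\nu_j$ is, up to sign, the difference between the numbers of eigenvalues of $N_j(l_*-r_1)$ and of $N_j(l_*+r_1)$ in the right half plane. Lemma \ref{l:spec}(i) and the definition of $l_*$ give
\begin{equation}\label{eq:wind}
\nu_1\ne0,\qquad \nu_j=0\quad\text{for }j\ge2 .
\end{equation}

\subsection{Conclusion of the proof}

That \eqref{eq:wind} forces bifurcation is an instance of the topological Hopf theorem \cite{AY,Ize}. We include a short argument.

\begin{proof}[Proof of Theorem \ref{t:rot}]
We claim that for every small $r>0$, equation \eqref{eq:red} has a solution with $|z|=r$ and $(l,\omega)\in\mathcal D$. Suppose that it does not. On $\{|z|=r\}\times\partial\mathcal D$, the straight homotopy from $\Phi$ to its linear part is equivariant and has no zero. After attaching this homotopy as a collar, we may assume that $\Phi$ equals its linear part over $\partial\mathcal D$.

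Let $n=\sum n_j$. For $\zeta\in S^{2n-1}\subset\bigoplus_j\C^{n_j}$, define $z(\zeta)$ by raising each coordinate of the block $j$ to the power $j$ and rescaling the result to length $r$. Then $z_j(e^{i\vartheta}\zeta)=e^{ij\vartheta}z_j(\zeta)$.

Glue $\mathcal D$ to a second disc $\mathcal D'$ to form $S^2$, and let $\mathcal V_j\to S^2$ be the vector bundle with clutching function $N_j(l)+ij\omega$. The maps $\Phi(z(\zeta),l,\omega)$ over $\mathcal D$ and $z(\zeta)$ over $\mathcal D'$ together define a nowhere vanishing section of the rank $n$ bundle
\[
\bigoplus_{j\in\mathcal J}\mathcal O(j)\otimes\mathcal V_j\longrightarrow\C P^{n-1}\times S^2 .
\]
So its top Chern class vanishes. Let $\xi$ and $\eta$ be the standard degree two classes of the two factors, so that $\xi^n=\eta^2=0$. For a suitable orientation of $S^2$, the top Chern class is
\[
\prod_j\Big((j\xi)^{n_j}+\nu_j(j\xi)^{n_j-1}\eta\Big)=\Big(\prod_jj^{n_j}\Big)\Big(\sum_j\frac{\nu_j}j\Big)\xi^{n-1}\eta .
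\]
This is non-zero by \eqref{eq:wind}, and the contradiction proves the claim.

A solution with $z\ne0$ depends non-trivially on $\theta$. It is a non-planar rotating front of width $2\pi/l$ and velocity $(c,\omega/l)$, and it is smooth by ellipticity. We have $\|v\|_{L^\infty}\le C\|v\|_{H^2}=O(r)$. Letting $r_2$, $r_1$ and $r$ tend to zero proves the theorem with $d_*=2\pi/l_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:coex}]
Hypothesis (H1) holds for all directions strictly between $\bk_-$ and $\bk_+$, so it suffices to study the planar front. First let $\alpha=\frac12$, so that $L_l$ is self-adjoint and $L_0\le0$.

In the direction of $\bk_+$ we have $\nabla K=\bw$. The factorization \eqref{eq:factor} then gives $g=\kappa'(l+m'k)^2/(Q_i+Q_e)$ with $\kappa'>0$ and $m'\ne0$. Thus $g(1,0)>0$ and $g>0$ almost everywhere. It follows that the spectrum of $L_l$ is strictly negative for every $l\ne0$.

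The symbol $g$ depends continuously on the direction, in the supremum norm. So the same conclusion holds for all nearby directions: for small $l$ by \eqref{eq:lam}, for large $l$ by ellipticity, and for intermediate $l$ by compactness. The argument near $\bk_-$ is identical.

On a fixed strip, all but finitely many of the modes $l\in2\pi\Z/d$ are stable uniformly in $\alpha$. The remaining non-zero modes stay stable for $\alpha$ near $\frac12$. The mode $l=0$ is stable for every $\alpha$, apart from the simple translation eigenvalue.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} G. Alberti, S. Baldo and G. Orlandi. Variational convergence for functionals of Ginzburg--Landau type. \emph{Indiana Univ. Math. J.} 54 (2005), 1411--1472.

\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher. Un r\'esultat de perturbations singuli\`eres avec la norme $H^{1/2}$. \emph{C. R. Acad. Sci. Paris S\'er. I} 319 (1994), 333--338.

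\bibitem{AY} J. C. Alexander and J. A. Yorke. Global bifurcations of periodic orbits. \emph{Amer. J. Math.} 100 (1978), 263--292.

\bibitem{Ama} H. Amann. A note on degree theory for gradient mappings. \emph{Proc. Amer. Math. Soc.} 85 (1982), 591--595.

\bibitem{ACS} L. Ambrosio, P. Colli Franzone and G. Savar\'e. On the asymptotic behaviour of anisotropic energies arising in the cardiac bidomain model. \emph{Interfaces Free Bound.} 2 (2000), 213--266.

\bibitem{BPP} G. Bellettini, M. Paolini and F. Pasquarelli. Nonconvex mean curvature flow as a formal singular limit of the nonlinear bidomain model. \emph{Adv. Differential Equations} 18 (2013), 895--934.

\bibitem{CPS} P. Colli Franzone, L. F. Pavarino and S. Scacchi. \emph{Mathematical Cardiac Electrophysiology}. Springer, 2014.

\bibitem{GM} M. Goldman and B. Merlet. Non-convex functionals penalizing simultaneous oscillations along two independent directions: structure of the defect measure. arXiv:2309.17067.

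\bibitem{HS} M. Haragus and A. Scheel. Corner defects in almost planar interface propagation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 283--329.

\bibitem{Hen} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Her} C. Herring. Some theorems on the free energies of crystal surfaces. \emph{Phys. Rev.} 82 (1951), 87--93.

\bibitem{Ize} J. Ize. Obstruction theory and multiparameter Hopf bifurcation. \emph{Trans. Amer. Math. Soc.} 289 (1985), 757--792.

\bibitem{JS} R. L. Jerrard and H. M. Soner. The Jacobian and the Ginzburg--Landau energy. \emph{Calc. Var. Partial Differential Equations} 14 (2002), 151--191.

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{MMN} H. Matano, Y. Mori and M. Nara. Stability of front solutions of the bidomain Allen--Cahn equation on an infinite strip. \emph{SIAM J. Math. Anal.} 55 (2023).

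\bibitem{MMNS} H. Matano, Y. Mori, M. Nara and K. Sakakibara. Asymptotic behavior of fronts and pulses of the bidomain model. \emph{SIAM J. Appl. Dyn. Syst.} 21 (2022); arXiv:2105.00169.

\bibitem{Mod} L. Modica. The gradient theory of phase transitions and the minimal interface criterion. \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MM} Y. Mori and H. Matano. Stability of front solutions of the bidomain equation. \emph{Comm. Pure Appl. Math.} 69 (2016), 2364--2426.

\bibitem{NT} H. Ninomiya and M. Taniguchi. Existence and global stability of traveling curved fronts in the Allen--Cahn equations. \emph{J. Differential Equations} 213 (2005), 204--233.

\bibitem{Sma} S. Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.} 87 (1965), 861--866.

\end{thebibliography}

\end{document}
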